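\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{lin}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mG}{\mathsf G}
\newcommand{\mE}{\mathsf E}
\newcommand{\me}{\mathsf e}
\newcommand{\mv}{\mathsf v}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\Bo}{B_{\rm out}}
\newcommand{\Bi}{B_{\rm in}}

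\title{The well-posed vertex conditions for Airy-type equations on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all linear vertex conditions under which the Airy operator on a finite metric graph generates a strongly continuous semigroup on $L^2$. Previous classifications concern unitary or contractive dynamics. On a star graph, generation is equivalent to a transversality condition on the principal part of the vertex conditions. On an arbitrary finite graph it is equivalent to the Hille--Yosida estimate for the first power of the resolvent alone, and in turn to explicit bounds on finite matrices. Two examples show the limits of any such description. On a graph with two loops, a fixed vertex condition is well posed if and only if the ratio of the lengths is badly approximable. On a star with infinitely many edges, the resolvent estimate no longer implies generation.
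\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem for the Airy, or linearized Korteweg--de Vries, equation
\begin{equation}\label{airy}
\frac{\partial u_\me}{\partial t}=\alpha_\me\frac{\partial^3u_\me}{\partial x^3}+\beta_\me\frac{\partial u_\me}{\partial x},\qquad \alpha_\me>0,\quad \beta_\me\in\R,
\end{equation}
on the edges $\me$ of a metric graph $\mG$. The edge set is $\mE=\mE_-\cup\mE_0\cup\mE_+$, and it is finite unless we say otherwise. The edges in $\mE_-$, $\mE_0$, $\mE_+$ are copies of $(-\infty,0)$, $(0,\ell_\me)$, $(0,\infty)$, respectively. Since edges can be reversed, the sign of $\alpha_\me$ is no restriction. If $\mE_0=\emptyset$, then $\mG$ is a \emph{star graph}.

Let $\partial_-$ be the set of finite right ends of the edges and $\partial_+$ the set of finite left ends. On a star graph these are the points $0-$ and $0+$. We write elements of $\cH:=\C^{\partial_-}\oplus\C^{\partial_+}$ as $x=(x^-,x^+)$. For $u\in H^3(\mG):=\bigoplus_\me H^3(\me)$ put
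\[
\gamma u:=(x_0,x_1,x_2)\in\cH^3,\qquad x_j:=\bigl(\alpha_\me^{j/3}u_\me^{(j)}(\mv)\bigr)_{\mv\in\partial_-\cup\partial_+},
\]
where $\me$ is the edge of the end $\mv$. A \emph{vertex condition} is any subspace $X\subseteq\cH^3$. It defines a closed, densely defined operator on $L^2(\mG)=\bigoplus_\me L^2(\me)$ by
\[
D(A_X):=\{u\in H^3(\mG);\ \gamma u\in X\},\qquad A_Xu:=(\alpha_\me u_\me'''+\beta_\me u_\me')_{\me\in\mE}.
\]
These are all the closed operators between the minimal Airy operator $A_0$ and $-A_0^*$. We ask for which $X$ the problem \eqref{airy} is well posed, that is, $A_X$ generates a $C_0$-semigroup.

Mugnolo, Noja and Seifert \cite{MNS} posed this question for star graphs. Using Krein spaces of boundary values, they described conditions that give unitary groups and contraction semigroups, and Seifert \cite{Sei} carried their method over to general graphs. The method rests on the sign of $\Re(A_Xu\mid u)$, so it cannot detect other generators.

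Beyond contractions, the results we know of are sufficient conditions for particular classes. Cavalcante \cite{Cav} proved local well-posedness of the nonlinear equation on a Y-junction when a certain determinant does not vanish; see also \cite{CDN}. Cavalcante and Marques \cite{CM} treated more edges, with a contractive coupling of the first derivatives. Classes of boundary conditions on an interval are studied in \cite{KRZ,CSZ}. Deconinck, Sheils and Smith \cite{DSS} gave criteria under which a solution on two halflines, assumed to exist, can be represented by the Fokas method, and Smith \cite{Smi} obtained solution formulae for selected graphs with bounded edges.

The closest model for our work concerns the Laplacian. Hussein and Mugnolo \cite{HM}, and Hussein \cite{Hus} on all finite graphs, characterized the generators of the heat semigroup through the behaviour at infinity of the Cayley transform of the vertex conditions. The edge lengths play no role there, and the corresponding result of \cite{Hus} on the Schr\"odinger equation is confined to star graphs.

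To describe our answer, associate with $X$ its \emph{principal part}
\begin{equation}\label{principal}
X^\circ:=X_0\times X_1\times X_2,\qquad X_j:=\{x_j;\ (x_0,x_1,x_2)\in X,\ x_i=0\text{ for }i<j\},
\end{equation}
and consider the fixed subspace
\begin{equation}\label{stable}
\cS:=\{(x_0,x_1,x_2)\in\cH^3;\ x_0^-=x_1^-=x_2^-,\ \ x_0^++x_1^++x_2^+=0\}.
\end{equation}
We call $X$ \emph{regular} if $X^\circ\oplus\cS=\cH^3$. This is a one-sided version of Birkhoff regularity \cite{Bir,Min}, and an analogue of Kreiss' condition for hyperbolic boundary problems \cite{Kre70}.

Our first result, Theorem~\ref{thm:star}, says that \emph{on a star graph $A_X$ generates a $C_0$-semigroup if and only if $X$ is regular}. In particular a generic condition of the right dimension is well posed, and the coefficients $\beta_\me$ are irrelevant. For the conditions with separated first derivatives from \cite{MNS}, the requirement that a coupling matrix be a contraction is replaced by the nonvanishing of one determinant (Corollary~\ref{cor:sep}). It also follows that Cavalcante's determinant condition is necessary for the linear problem.

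With bounded edges regularity is no longer enough, because a wave of wave number $k$ returns to the vertices about $k^2$ times per unit of time. Our main result, Theorem~\ref{thm:main}, says that \emph{on every finite graph $A_X$ generates a $C_0$-semigroup if and only if}
\begin{equation}\label{kreiss}
\|(\lambda-A_X)^{-1}\|\le\frac{C}{\Re\lambda}\qquad\text{on some right half-plane}.
\end{equation}
The theorem also translates \eqref{kreiss} into regularity together with bounds on a matrix of size $|\mE_0|$. For matrices, the passage from such a resolvent estimate to a semigroup bound is the Kreiss matrix theorem \cite{Kre59}. For operators on Hilbert spaces it fails in general \cite{EZ}.

The criterion cannot be replaced by an algebraic one, since it may depend on Diophantine properties of the lengths (Theorem~\ref{thm:loops}). Nor can finiteness of the graph be dropped (Theorem~\ref{thm:counter}). For the countable stars admitted in \cite{MNS} we prove that regularity remains the exact criterion whenever the vertex conditions have a normal form with bounded coefficients (Theorem~\ref{thm:countable}). We do not classify the remaining conditions on infinite stars.

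We express the resolvent through a vertex scattering matrix, as Kostrykin and Schrader \cite{KS} do for the Laplacian, and we verify the generation criterion of Gomilko \cite{Gom} and Shi and Feng \cite{SF}. The main step is to observe that, in each window of wave numbers of unit size, the coefficients of the resolvent are rational functions of bounded degree up to a bounded error. The idea of combining a degree bound with a resolvent estimate comes from the proof of the Kreiss matrix theorem by LeVeque and Trefethen \cite{LT}.

Section~\ref{sec:edge} collects estimates on one edge. Section~\ref{sec:graph} contains the generation theorems, first for stars and then for general graphs. Section~\ref{sec:ex} is devoted to examples.

\section{The case of a single edge}\label{sec:edge}

Rescaling the variable on each edge induces an isomorphism of $L^2$-spaces that preserves $\gamma u$ and replaces $(\alpha_\me,\beta_\me,\ell_\me)$ by $(1,\alpha_\me^{-1/3}\beta_\me,\alpha_\me^{-1/3}\ell_\me)$. Except in Section~\ref{sec:sep} we therefore assume $\alpha_\me=1$.

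The spectral parameter ranges over $\Re\lambda\ge\omega$, where $\omega\ge1$ is large and may be increased finitely many times. We put
\[
\zeta:=e^{2\pi i/3},\qquad k:=\lambda^{1/3}\ \text{(principal branch)},\qquad \delta:=\frac{\Re\lambda}{|k|^2},\qquad \vartheta:=\min\{1,\delta\},
\]
so that $\omega|k|^{-2}\le\delta\le|k|$. The constants in $\lesssim$ and $\asymp$ do not depend on $\lambda$ or on the functions involved. We give all proofs for $\Im\lambda\ge0$. For $\Im\lambda\le0$ one exchanges the indices $1$ and $2$ of the roots below.

Fix an edge $\me$, with coefficient $\beta$.

\begin{lemma}\label{lem:roots}
For large $|k|$ the roots of $\mu^3+\beta\mu=k^3$ are $\mu_j=\zeta^jk+O(1/k)$, $j=0,1,2$, and $\mu_j/k$ is holomorphic at $k=\infty$. Put $\kappa_0:=\mu_0$, $\kappa_1:=-\mu_1$, $\kappa_2:=-\mu_2$. If $\Re\lambda\ge\omega$ and $\Im\lambda\ge0$, then
\[
\Re\kappa_0\asymp\Re\kappa_1\asymp|k|,\qquad \Re\kappa_2\asymp\delta .
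\]
\end{lemma}

\begin{proof}
The first claim is the implicit function theorem for $w^3+\beta k^{-2}w=1$. Since $0\le\arg k<\pi/6$, we have $\Re k\ge|k|/2$, $\Re\zeta k\le-|k|/2$ and $|\Re\zeta^2k|\le|k|/2$. For a root $\mu=a+ib$,
\begin{equation}\label{cubic}
\Re\lambda=-a\,(3b^2-a^2-\beta),
\end{equation}
and for $\mu=\mu_2$ the last factor is $\asymp|k|^2$.
\end{proof}

We call $\mu_2$ the \emph{slow} root if $\Im\lambda\ge0$, and $\mu_1$ if $\Im\lambda\le0$. The other two roots are \emph{fast}.

\begin{definition}
A \emph{channel} is a pair $p=(\mv,j)$ of an end $\mv$ and an index $j\in\{0,1,2\}$. It is \emph{outgoing} if $\mv\in\partial_-$ and $j=0$, or if $\mv\in\partial_+$ and $j\in\{1,2\}$. Otherwise it is \emph{incoming}. It is slow or fast according to $\mu_j$. We put $\nu_p:=0$ if $p$ is slow and lies on a halfline, and $\nu_p:=1$ otherwise. The \emph{amplitudes} of $u\in H^3(\me)$ at $\mv$ are the numbers $z_{(\mv,j)}$ determined by
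\[
(u,u',u'')(\mv)=\sum_jz_{(\mv,j)}(1,\mu_j,\mu_j^2).
\]
With $y$ the distance from $\mv$ along $\me$, we set
\[
\phi_p:=e^{-\kappa_jy}\ \text{ on }\me,\qquad F_p(\lambda):=\int_\me\phi_pf\qquad(f\in L^2(\me)).
\]
\end{definition}

The outgoing $\phi_p$ are multiples of $e^{\mu_jx}$, and they form a basis of the $L^2$-solutions of $u'''+\beta u'=\lambda u$ on $\me$. The incoming $\phi_p$ are multiples of $e^{-\mu_jx}$.

\begin{lemma}\label{lem:riesz}
\begin{enumerate}[\rm(i)]
\item For all channels, $\delta\|\phi_p\|^2\lesssim\vartheta^{\nu_p}$ and $\|\phi_p\|^2\gtrsim|k|^{-1}$. For slow channels, $\delta\|\phi_p\|^2\asymp\vartheta^{\nu_p}$. For real $\lambda$, $\|\phi_p\|^2\asymp k^{-1}$.
\item If $p$ runs over the outgoing channels, or over the incoming ones, then $\|\sum b_p\phi_p\|^2\asymp\sum|b_p|^2\|\phi_p\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|\phi_p\|^{-2}\asymp\Re\kappa_j$ on a halfline and $\|\phi_p\|^{-2}\asymp1+\Re\kappa_j$ on a bounded edge. Thus (i) follows from Lemma~\ref{lem:roots}.

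For (ii), cut the edge into intervals of lengths $h\in[|k|^{-1},2|k|^{-1}]$ and rescale each of them to $(0,1)$. The exponents $\pm(h\mu_0,h\mu_1,h\mu_2)$ stay in a compact set of triples of distinct numbers, so the Gram matrices of the corresponding exponentials are uniformly positive definite. This gives the claim on each interval, and we sum.
\end{proof}

Let $R_0(\lambda)$ be the operator that extends $f$ by zero, applies the resolvent of $\partial^3+\beta\partial$ on $L^2(\R)$, and restricts to the edge. By Fourier transformation,
\begin{equation}\label{free}
\|R_0(\lambda)\|\le\frac1{\Re\lambda},\qquad
\int_\R\bigl(\|R_0(c+i\tau)f\|^2+\|R_0(c+i\tau)^*f\|^2\bigr)\,d\tau\le\frac{2\pi}c\|f\|^2 .
\end{equation}
The convolution kernel of this resolvent is $e^{\mu_0x}/(3\mu_0^2+\beta)$ for $x<0$ and $-\sum_{j=1,2}e^{\mu_jx}/(3\mu_j^2+\beta)$ for $x>0$. Hence the outgoing amplitudes of $R_0(\lambda)f$ vanish, and its incoming amplitudes are
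\begin{equation}\label{amp}
a_q=c_qF_q(\lambda),\qquad c_q=\pm(3\mu_j^2+\beta)^{-1},\qquad |c_q|\asymp|k|^{-2}.
\end{equation}

We shall use Carleson's embedding theorem \cite[Chapter II]{Gar} in the following form. If a measure $m$ on $\{\Re\kappa>0\}$ gives mass at most $Cr$ to every square of side $r$ with one side on the imaginary axis, then
\[
\int\Bigl|\int_0^\infty e^{-\kappa y}f(y)\,dy\Bigr|^2dm(\kappa)\lesssim C\|f\|^2 .
\]

\begin{lemma}\label{lem:carleson}
Let $\lambda=c+i\tau$ and $J_n:=[n^3,(n+1)^3]$. Uniformly in $c\ge\omega$,
\begin{enumerate}[\rm(i)]
\item $\displaystyle\int_0^\infty|F_p(\lambda)|^2\frac{d\tau}{|k|^2}\lesssim\|f\|_{L^2(\me)}^2$ for every channel $p$;
\item $\displaystyle\sum_{n\ge\sqrt c}\ \sup_{\tau\in J_n}|F_p(\lambda)|^2\lesssim\|f\|_{L^2(\me)}^2$ if $\nu_p=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $\tau\mapsto\mu_j$ is injective and $|d\mu_j/d\tau|\asymp|k|^{-2}$. So the image of $|k|^{-2}d\tau$ is comparable to arc length on a part of the curve \eqref{cubic}, with $\Re\lambda=c$. Every horizontal or vertical line meets this curve in at most three points. Its length in a square of side $r$ is therefore at most $6r$, and Carleson's theorem applies.

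(ii) Choose $\tau_n\in J_n$ where the supremum is attained, and let $\kappa^{(n)}$ be the value of $\kappa_j$ there. Since $|\kappa^{(n)}|=n+O(1)$, a square of side $r$ contains $O(1+r)$ of these points. If $p$ is fast, then $\Re\kappa^{(n)}\ge1$, so the sum of the point masses at the $\kappa^{(n)}$ is a Carleson measure with a uniform constant. If the edge is bounded, we reduce to this situation by replacing $f$ with $e^yf$ and $\kappa^{(n)}$ with $\kappa^{(n)}+1$.
\end{proof}

\section{The case of a metric graph}\label{sec:graph}

From now on channels range over all ends of $\mG$, and $R_0(\lambda)$ acts edgewise. We write $R(\lambda):=(\lambda-A_X)^{-1}$.

\subsection{Vertex conditions and the resolvent}

By Gaussian elimination, $X$ is the solution set of a system in \emph{normal form},
\begin{equation}\label{normal}
\sum_{i\le j}B_{ji}x_i=0\quad(j=0,1,2),\qquad\text{with each $B_{jj}$ surjective}.
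\end{equation}
Then $X_j=\ker B_{jj}$. In other words, $X^\circ$ is obtained by keeping only the highest derivatives in each equation. Put
\[
B(k)(y_0,y_1,y_2):=\Bigl(\sum_{i\le j}k^{i-j}B_{ji}y_i\Bigr)_{j=0,1,2}.
\]
This map is surjective, also for $k=\infty$, and $\ker B(\infty)=X^\circ$.

Let $V(k)$ map the amplitudes of $u$ to $(x_0,x_1/k,x_2/k^2)$, where $(x_0,x_1,x_2)=\gamma u$. It consists of Vandermonde blocks with columns $(1,\mu_j/k,\mu_j^2/k^2)$, so it is holomorphic and invertible at $k=\infty$. Splitting the amplitudes into outgoing and incoming ones, we write
\[
B(k)V(k)=\bigl(\Bo(k),\Bi(k)\bigr).
\]
The outgoing columns of $V(\infty)$ span $\cS$. Therefore
\begin{equation}\label{regular}
X\text{ is regular}\iff\Bo(\infty)\text{ is invertible}.
\end{equation}
In that case the \emph{vertex scattering matrix}
\[
S(k):=-\Bo(k)^{-1}\Bi(k)
\]
is holomorphic at $k=\infty$. It expresses the outgoing amplitudes of a function in $D(A_X)$ through the incoming ones.

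Finally, let $T=T(k)$ describe propagation along the bounded edges. It maps an outgoing channel $(\mv,j)$ on $\me\in\mE_0$ to the incoming channel with the same index at the other end, with the factor $e^{-\kappa_j\ell_\me}$. It vanishes on the channels of the halflines.

\begin{proposition}\label{prop:res}
Let $X$ be arbitrary and $\Re\lambda\ge\omega$. Then $\lambda$ is in the resolvent set of $A_X$ if and only if $Q:=\Bo+\Bi T$ is invertible. In this case, with $M=(m_{pq}):=-Q^{-1}\Bi$,
\begin{equation}\label{res}
R(\lambda)f=R_0(\lambda)f+\sum_{p\text{ \rm out}}\ \sum_{q\text{ \rm in}}m_{pq}\,c_qF_q(\lambda)\,\phi_p
\end{equation}
and
\begin{equation}\label{resnorm}
\|R(\lambda)-R_0(\lambda)\|\asymp|k|^{-2}\,\bigl\|\bigl(\|\phi_p\|\,m_{pq}\,\|\phi_q\|\bigr)_{p,q}\bigr\| .
\end{equation}
If $X$ is regular, then $Q=\Bo(I-ST)$ and $M=(I-ST)^{-1}S$.
\end{proposition}

\begin{proof}
Each solution $u\in H^3(\mG)$ of $\lambda u-u'''-\beta u'=f$ has a unique representation $u=R_0(\lambda)f+\sum_{p\text{ out}}b_p\phi_p$. Its outgoing amplitudes are $b$ and its incoming ones are $a+Tb$, with $a$ as in \eqref{amp}. Thus $u\in D(A_X)$ if and only if $Qb=-\Bi a$.

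By Lemma~\ref{lem:riesz}(ii), every vector $a$ arises from some $f$. So $\lambda-A_X$ is bijective exactly when $Q$ is injective and its range contains that of $\Bi$. The range of $Q$ then also contains that of $\Bo=Q-\Bi T$, and $Q$ is onto because $(\Bo,\Bi)$ is. This proves the first claim and \eqref{res}. Lemma~\ref{lem:riesz}(ii) gives \eqref{resnorm}, and the last claim is immediate.
\end{proof}

For real $\lambda$, formula \eqref{resnorm} reads
\begin{equation}\label{realnorm}
\|R(\lambda)-R_0(\lambda)\|\asymp\lambda^{-1}\|M\| .
\end{equation}

\begin{proposition}\label{prop:nec}
If $R(\lambda)$ exists for large real $\lambda$ and $\|R(\lambda)\|=O(1/\lambda)$, then $X$ is regular.
\end{proposition}

\begin{proof}
By \eqref{free} and \eqref{realnorm}, $M$ stays bounded as $k\to+\infty$. We have
\[
Q^{-1}(\Bo,\Bi)=(I+MT,-M),
\]
and $(\Bo,\Bi)$ has a right inverse that is bounded for large $k$. So $Q^{-1}$ stays bounded. Since $T\to0$, we have $Q\to\Bo(\infty)$, and this limit is invertible.
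\end{proof}

For the converse we use the theorem of Gomilko \cite{Gom} and Shi--Feng \cite{SF}: a closed, densely defined operator on a Hilbert space generates a $C_0$-semigroup if its resolvent exists for $\Re\lambda>\omega$ and, for every $f$,
\begin{equation}\label{gsf}
\sup_{c>\omega}\,(c-\omega)\int_\R\bigl(\|R(c+i\tau)f\|^2+\|R(c+i\tau)^*f\|^2\bigr)\,d\tau<\infty .
\end{equation}

\begin{lemma}\label{lem:suff}
Suppose that $R(\lambda)$ exists for $\Re\lambda\ge\omega$. Suppose that for each outgoing $p$, each incoming $q$ and both choices $(r,r')=(p,q)$, $(q,p)$,
\begin{equation}\label{key}
\int_0^\infty\vartheta^{\nu_r}|m_{pq}|^2|F_{r'}|^2\frac{d\tau}{|k|^2}\lesssim\|f\|^2\qquad(\lambda=c+i\tau),
\end{equation}
uniformly in $c\ge\omega$, and likewise for $\tau<0$. Then $A_X$ generates a $C_0$-semigroup.
\end{lemma}

\begin{proof}
Since $c=\delta|k|^2$, formula \eqref{res} and Lemma~\ref{lem:riesz}(i) give
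\[
c\,\|(R-R_0)f\|^2\lesssim|k|^{-2}\sum_{p,q}\vartheta^{\nu_p}|m_{pq}|^2|F_q|^2 .
\]
The same holds for the adjoint, with the roles of $p$ and $q$ exchanged and $f$ replaced by $\bar f$. Together with \eqref{free} this yields \eqref{gsf}.
\end{proof}

\subsection{Extensions of $A_0$ generating $C_0$-semigroups on star graphs}

\begin{theorem}\label{thm:star}
On a finite star graph the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $A_X$ generates a $C_0$-semigroup on $L^2(\mG)$.
\item $R(\lambda)$ exists for large real $\lambda$, and $\|R(\lambda)\|=O(1/\lambda)$.
\item $X$ is regular.
\end{enumerate}
If $X$ is not regular, then either the spectrum of $A_X$ contains a right half-plane, or there is an integer $m\ge1$ with $\|R(\lambda)\|\asymp\lambda^{-1+m/3}$ for large real $\lambda$.
\end{theorem}

\begin{proof}
The Hille--Yosida theorem gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is Proposition~\ref{prop:nec}. On a star $T=0$. So if $X$ is regular, then $R(\lambda)$ exists for $\Re\lambda\ge\omega$ and $M=S(k)$ is bounded. Now \eqref{key} follows from Lemma~\ref{lem:carleson}(i), and (a) holds.

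Let $X$ be non-regular. The matrix $Q=\Bo(k)$ is holomorphic at infinity. If it is not square, or if its determinant vanishes identically, then the half-plane $\Re\lambda\ge\omega$ lies in the spectrum. Otherwise $M$ is meromorphic at infinity. It is unbounded by \eqref{realnorm} and Proposition~\ref{prop:nec}, so it has a pole of some order $m\ge1$. The claim follows from \eqref{realnorm} and \eqref{free}.
\end{proof}

\begin{corollary}\label{cor:group}
On a finite star graph, $A_X$ generates a $C_0$-group if and only if $X^\circ$ is complementary both to $\cS$ and to
\[
\cS':=\{(x_0,x_1,x_2);\ x_0^+=-x_1^+=x_2^+,\ \ x_0^--x_1^-+x_2^-=0\}.
\]
This forces $|\mE_-|=|\mE_+|$.
\end{corollary}

\begin{proof}
Reversing all edges turns $-A_X$ into an Airy operator. It exchanges $\partial_-$ with $\partial_+$ and changes the sign of $x_1$. Apply Theorem~\ref{thm:star} to both $A_X$ and $-A_X$, and note that $\dim\cS=|\mE_-|+2|\mE_+|$ and $\dim\cS'=2|\mE_-|+|\mE_+|$.
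\end{proof}

\begin{remark}
Suppose that the vertex conditions prescribe $u''(0\pm)$ and $u'(0+)$ as arbitrary linear functions of $u(0\pm)$ and $u'(0-)$. Then $X^\circ=\{x_2=0,\ x_1^+=Ux_1^-\}$ for some matrix $U$, and this space is complementary to $\cS$. Such conditions form an open dense chart of the Grassmannian of subspaces of dimension $2|\mE_-|+|\mE_+|$. So well-posedness is generic.

The additional generators cannot be reduced to contractive ones by a shift. Indeed, $\Re(A_Xu\mid u)$ depends only on $\gamma u$, and given boundary values are attained by functions of arbitrarily small norm. Hence $A_X-c$ is dissipative for some $c$ only if $A_X$ is dissipative.
\end{remark}

\begin{theorem}\label{thm:countable}
Let $\mG$ be a star with countably many edges, let $(\alpha_\me)$, $(1/\alpha_\me)$ and $(\beta_\me)$ be bounded, and let $\cH=\ell^2(\mE)$. Suppose that $X$ has a normal form \eqref{normal} in which the $B_{ji}$ are bounded operators between Hilbert spaces. Then {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem~\ref{thm:star} are equivalent.
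\end{theorem}

\begin{proof}
All constants in Section~\ref{sec:edge} are uniform in the edge. We take the amplitudes in $\ell^2$. Then $B(k)$ and $V(k)$ converge in operator norm as $k\to\infty$, and \eqref{regular} and Propositions~\ref{prop:res} and~\ref{prop:nec} hold with the same proofs. This gives (a)$\Rightarrow$(b)$\Rightarrow$(c).

If $X$ is regular, then $M=S(k)$ is bounded in operator norm. By Lemma~\ref{lem:riesz},
\[
c\,\|(R-R_0)f\|^2\lesssim|k|^{-2}\sum_q|F_q|^2,
\]
and similarly for the adjoint. Summing Lemma~\ref{lem:carleson}(i) over the edges gives \eqref{gsf}.
\end{proof}

\subsection{Separating the first derivatives}\label{sec:sep}

Consider a finite star, or a countable one as in Theorem~\ref{thm:countable}, with general coefficients $\alpha_\me$. Let $Y\subseteq\ell^2(\mE)$ be a closed subspace, let $U\colon\ell^2(\mE_-)\to\ell^2(\mE_+)$ be bounded, and put $J:=(-I)\oplus I$. Following \cite{MNS}, let $A_{Y,U}$ be the Airy operator with the conditions
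\[
u(0)\in Y,\qquad J\bigl(\alpha u''(0)+\tfrac12\beta u(0)\bigr)\in Y^\perp,\qquad u'(0+)=Uu'(0-).
\]
It is shown there that $A_{Y,U}$ generates a contraction semigroup if and only if $\|U\|_\alpha\le1$, where $\|\cdot\|_\alpha$ is the operator norm between the $\ell^2$-spaces with weights $\alpha_\me$.

Let $P$ be the orthogonal projection onto $Y$ in the $\ell^2$-space with weights $\alpha_\me^{1/3}$. Let $P_{-+}$ be its block from $\ell^2(\mE_+)$ to $\ell^2(\mE_-)$, and put $\widetilde U:=\alpha_+^{1/3}U\alpha_-^{-1/3}$, where $\alpha_\pm=\diag(\alpha_\me)_{\me\in\mE_\pm}$.

\begin{corollary}\label{cor:sep}
$A_{Y,U}$ generates a $C_0$-semigroup if and only if $I+P_{-+}\widetilde U$ is invertible. This is the case for every $Y$ if $\|U\|_\alpha<2$.
\end{corollary}

\begin{proof}
The conditions are in normal form, with
\[
B_{00}x_0=(I-P)x_0,\qquad B_{11}x_1=x_1^+-\widetilde Ux_1^-,\qquad B_{22}x_2=PJx_2 .
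\]
Parametrize $\cS$ by $x_0=(a,y)$, $x_1=(a,w)$, $x_2=(a,-y-w)$. Regularity means that the map
\[
(a,y,w)\mapsto\bigl((I-P)(a,y),\ w-\widetilde Ua,\ -P(a,y+w)\bigr)
\]
is bijective. Prescribing the first and third components amounts to prescribing their difference $(a,y)+P(0,w)$. Eliminating $w$ and $y$ leaves an equation for $a$ with the operator $I+P_{-+}\widetilde U$.

For the weights $\alpha_\me^{1/3}$ we have $\|\widetilde U\|=\|U\|_\alpha$, and $\|P_{-+}\|\le\frac12$ because $2P-I$ is unitary. This gives the last claim.
\end{proof}

\subsection{Extensions of $A_0$ generating $C_0$-semigroups on general graphs}

Let $\mG$ be any finite graph and let $X$ be regular. Each bounded edge carries one slow outgoing and one slow incoming channel, and each halfline carries one slow channel. We label the slow channels by $b$ on bounded edges and by $h$ on halflines. The corresponding blocks of $S(k)$ are $S_{bb}$, $S_{bh}$, $S_{hb}$, $S_{hh}$, where the first index is the outgoing one. With $\mu_\me$ the slow root on $\me$, put
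\[
\Phi:=\diag\bigl(e^{\mu_\me\ell_\me}\bigr)_{\me\in\mE_0},\qquad N:=(I-S_{bb}\Phi)^{-1}.
\]

We need a lemma that turns pointwise bounds into integral bounds.

\begin{lemma}\label{lem:local}
Let $K\ge1$, $\nu\in\{0,1\}$ and $0<\eta\le1$. Let $g,D$ be holomorphic for $|z|<11$, with $|g|,|D|\le K$ and $|D(1)|\ge1/K$. Suppose that $h=g/D$ satisfies
\begin{equation}\label{hyp}
|h(s+it)|^2\le K(\eta+s)^{-1-\nu}\qquad(0\le s\le1,\ 0\le t\le7).
\end{equation}
Then $\eta^\nu\int_0^7|h(it)|^2dt$ is bounded by a constant that depends only on $K$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $K$.

\emph{Step 1: reduction to a rational function.} The admissible $D$ form a compact family for locally uniform convergence, and none of them is identically zero. By Rouch\'e's theorem and a finite covering argument there are $d\in\mathbb N$ and $\varepsilon>0$ with the following property. For each $D$ there is $\rho\in(9,10)$ such that $|D|\ge\varepsilon$ on $|z|=\rho$ and $D$ has at most $d$ zeros in $|z|<\rho$.

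Let $r$ be the sum of the principal parts of $h$ in $|z|<\rho$. Then $h-r$ is the Cauchy integral of $h$ over $|z|=\rho$, so $|h-r|\le10K/\varepsilon$ for $|z|\le8$. Thus $r$ satisfies \eqref{hyp} with another constant, and it suffices to prove the claim for $r$. We may assume $r\not\equiv0$. Then $r$ has at most $d$ zeros and at most $d$ poles.

\emph{Step 2: a pointwise bound.} Let $\mathcal Z\subset[0,7]$ consist of the integers $0,\dots,7$ and of those imaginary parts of zeros and poles of $r$ that lie in $[0,7]$. For $t\in[0,7]\setminus\mathcal Z$ put $y:=\dist(t,\mathcal Z)\le\frac12$. Every zero or pole $w$ satisfies $|it-w|\ge y$.

Choose $s\in[y,2y]$ with $|s-\Re w|\ge y/(2d+2)$ for all zeros $w$. This is possible because the excluded set has measure less than $y$. Then
\[
|it-w|\le(4d+5)\,|s+it-w|\ \text{ for zeros},\qquad |s+it-w|\le3\,|it-w|\ \text{ for poles}.
\]
Hence $|r(it)|\lesssim|r(s+it)|$, and so
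\begin{equation}\label{pointwise}
|r(it)|^2\lesssim(\eta+y)^{-1-\nu}.
\end{equation}
The interval $[0,7]$ is the union of at most $2|\mathcal Z|$ intervals on which $t=t_0\pm y$ with a fixed $t_0\in\mathcal Z$ and a fixed sign. For $\nu=1$, integration of \eqref{pointwise} finishes the proof.

\emph{Step 3: the case $\nu=0$.} Here integration of \eqref{pointwise} would lose a logarithm. On each of the intervals just described, every zero or pole $w$ satisfies
\[
\tfrac12\max\{y,|it_0-w|\}\le|it-w|\le2\max\{y,|it_0-w|\}.
\]
Cutting at the values $y=|it_0-w|$, we obtain at most $2d+1$ pieces. On each piece $|r(it)|\asymp ay^m$ for some $a>0$ and some \emph{integer} $m$. Since $|2m+1|\ge1$, on such a piece
\[
\int a^2y^{2m}\,dy\le\sup a^2y^{2m+1}\lesssim\sup y\,|r(it)|^2\lesssim1
\]
by \eqref{pointwise}. The number of pieces is bounded, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:main}
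Let $\mG$ be a finite metric graph and $X$ any vertex condition. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $A_X$ generates a $C_0$-semigroup on $L^2(\mG)$.
\item There are $\omega,C>0$ such that $R(\lambda)$ exists and $\|R(\lambda)\|\le C/\Re\lambda$ for $\Re\lambda\ge\omega$.
\item $X$ is regular, and there are $\omega,C>0$ such that for $\Re\lambda\ge\omega$ the matrix $N$ exists and
\begin{equation}\label{matrix}
\|N\|\le\frac C\vartheta,\qquad \|NS_{bh}\|+\|S_{hb}\Phi N\|\le\frac C{\sqrt\vartheta},\qquad \|S_{hb}\Phi NS_{bh}\|\le C .
\end{equation}
\end{enumerate}
On a compact graph only the first bound in \eqref{matrix} is present, and on a star graph all three are void.
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is part of the Hille--Yosida theorem. By Proposition~\ref{prop:nec} we may assume for the rest of the proof that $X$ is regular.

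\emph{Step 1: removing the fast channels.} Let $T'$ be obtained from $T$ by deleting the entries of the fast channels. By Lemma~\ref{lem:roots}, $\|T-T'\|\lesssim e^{-\varepsilon|k|}$ for some $\varepsilon>0$. The matrix $I-ST'$ is invertible if and only if $N$ exists, and then
\begin{equation}\label{Mprime}
M':=(I-ST')^{-1}S=S+S_{\bullet b}\,\Phi N\,S_{b\bullet}.
\end{equation}
Here $S_{\bullet b}$ and $S_{b\bullet}$ are the columns and the rows of $S$ with label $b$. Moreover
\begin{equation}\label{inverse}
(I-ST)^{-1}=I+MT,\qquad(I-ST')^{-1}=I+M'T'.
\end{equation}
A Neumann series now shows the following, for large $\omega$. If one of $M$, $M'$ exists and is $O(|k|^3)$, then the other exists and $\|M-M'\|\lesssim1$.

\emph{Step 2: {\rm(b)} implies {\rm(c)}.} By \eqref{free} and \eqref{resnorm},
\[
|m_{pq}|\lesssim\bigl(\delta\,\|\phi_p\|\,\|\phi_q\|\bigr)^{-1}.
\]
By Lemma~\ref{lem:riesz}(i), the right-hand side is $O(|k|^3)$ for all $p,q$, and it is $\asymp\vartheta^{-(\nu_p+\nu_q)/2}$ for slow $p,q$. By Step 1, $N$ exists and the slow entries of $M'$ obey the latter bound too. From \eqref{Mprime} we compute
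\[
N=I+M'_{bb}\Phi,\qquad NS_{bh}=M'_{bh},\qquad S_{hb}\Phi N=M'_{hb}\Phi,\qquad S_{hb}\Phi NS_{bh}=M'_{hh}-S_{hh}.
\]
This gives \eqref{matrix}.

\emph{Step 3: {\rm(c)} implies {\rm(a)}.} By \eqref{matrix} and \eqref{Mprime}, \emph{every} entry of $M'$ is $O(\vartheta^{-(\nu_p+\nu_q)/2})$. Since $\vartheta^{-1}\le|k|^2$, Step 1 shows that $M$, and hence $R(\lambda)$, exists for $\Re\lambda\ge\omega$, with
\begin{equation}\label{entries}
|m_{pq}|^2\lesssim\vartheta^{-\nu_p-\nu_q}\qquad\text{for all }p,q.
\end{equation}
It remains to verify \eqref{key}. If $\nu_{r'}=0$, then $\vartheta^{\nu_r}|m_{pq}|^2\lesssim1$, and Lemma~\ref{lem:carleson}(i) suffices.

Let $\nu_{r'}=1$ and $n_0:=\lceil\sqrt c\,\rceil$. For $0\le\tau\le n_0^3$ we have $|k|^2\le5c$, so $\vartheta\ge\frac15$. This range is again covered by Lemma~\ref{lem:carleson}(i). For the remaining range, by Lemma~\ref{lem:carleson}(ii) it is enough to prove
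\begin{equation}\label{window}
\int_{J_n}\vartheta^{\nu_r}|m_{pq}|^2\frac{d\tau}{|k|^2}\lesssim1\qquad\text{uniformly in }c\ge\omega\text{ and }n\ge\sqrt c .
\end{equation}

Put $\eta:=c/n^2\in(0,1]$ and
\[
\lambda=c+in^3+n^2z,\qquad|z|<11 .
\]
This disc reaches into the left half-plane. On it, $k=e^{i\pi/6}n+O(1)$, where $n\ge\sqrt\omega$ is large. Consequently, on every edge, $\Re\kappa_0$ and $\Re\kappa_1$ are positive and $\Re\kappa_2=O(1)$. So $S$ and $T$ are holomorphic and uniformly bounded on the disc. By Cramer's rule, $m_{pq}=g/D$ with $D=\det(I-ST)$, where $g$ and $D$ are holomorphic and uniformly bounded.

For $z=s+it$ with $0\le s\le1$ and $0\le t\le7$, we have $\Re\lambda\ge\omega$ and $\vartheta\asymp\eta+s$. Thus \eqref{entries} gives \eqref{hyp} with $\nu=\nu_r$. At $z=1$ the matrix $(I-ST)^{-1}$ is uniformly bounded by \eqref{inverse} and \eqref{entries}, so $|D(1)|\gtrsim1$. Lemma~\ref{lem:local} therefore applies with a uniform $K$.

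Finally, $\tau\in J_n$ corresponds to $z=it$ with $t$ in a subinterval of $[0,7]$, and there $|k|^{-2}d\tau\asymp dt$ and $\vartheta\asymp\eta$. This proves \eqref{window}, and Lemma~\ref{lem:suff} gives (a).
\end{proof}

Outside a critical case, \eqref{matrix} is decided by the principal part and the lengths. Write $S_{bb}^\pm$ for the block $S_{bb}$ belonging to $\pm\Im\lambda\ge0$, let $L:=\diag(\ell_\me)$, and put
\[
\Delta_\pm(z):=\det\bigl(I-S_{bb}^\pm(\infty)e^{-zL}\bigr),\qquad s_*:=\sup\{\Re z;\ \Delta_+(z)\Delta_-(z)=0\}\in[-\infty,\infty).
\]

\begin{corollary}\label{cor:noncritical}
Let $X$ be regular. If $s_*<0$, then $A_X$ generates a $C_0$-semigroup. If $s_*>0$, it does not.
\end{corollary}

\begin{proof}
For $\Im\lambda\ge0$ put $z:=-\zeta^2k$. Then $\Re z>0$, $\lambda=-z^3$ and
\[
\det(I-S_{bb}\Phi)=\Delta_+(z)+O(1/k).
\]

Let $s_*<0$. We claim that $|\Delta_+|$ is bounded below on $\Re z\ge0$. Otherwise $\Delta_+(z_n)\to0$ along a sequence in this half-plane, and $\Re z_n$ is bounded because $\Delta_+\to1$ as $\Re z\to\infty$. A subsequence of $\Delta_+(\cdot+i\Im z_n)$ then converges locally uniformly to a function that is not identically zero and has a zero in $\Re z\ge0$. By Hurwitz' theorem this contradicts $s_*<0$. So $N$ is bounded for large $\omega$, and \eqref{matrix} holds.

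Let $s_*>0$, say $\Delta_+(z_0)=0$ with $\Re z_0>0$. Choose $\xi_n\to+\infty$ with $e^{-i\xi_nL}\to I$. By Hurwitz' theorem, $\det(I-S_{bb}\Phi)$ vanishes at points $z_n=z_0+i\xi_n+o(1)$. Since $\Re(-z_n^3)\to\infty$, condition (c) fails.
\end{proof}

\section{Examples}\label{sec:ex}

Throughout this section $\alpha_\me=1$.

\subsection{The case of two halflines}

\begin{example}
Let $\beta=0$, let $u$ and $u''$ be continuous at the origin, and let $u'(0+)=Uu'(0-)$ with $U\in\C$. This is $A_{Y,U}$ with $Y=\lin\{(1,1)\}$, so $P_{-+}=\frac12$. A contraction semigroup requires $|U|\le1$. By Corollary~\ref{cor:sep}, a $C_0$-semigroup exists if and only if $U\ne-2$. In particular the constant $2$ in that corollary is optimal.

An element of $X^\circ\cap\cS'$ has $x_1^+=-x_0^+$ and $x_1^-=2x_0^+$. So, by Corollary~\ref{cor:group}, we obtain a group if and only if $U\notin\{-2,-\frac12\}$.
\end{example}

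\begin{example}
Let $\beta=0$ and
\[
u(0+)=u(0-),\qquad u'(0+)=-2u'(0-),\qquad u''(0+)=u''(0-)+u'(0-).
\]
The principal part is that of the previous example with $U=-2$, so there is no semigroup. On the other hand, $\det\Bo(k)$ is a nonzero multiple of $1/k$. Hence the resolvent exists on a right half-plane, and $\|R(\lambda)\|\asymp\lambda^{-2/3}$ for large real $\lambda$. These conditions satisfy the full rank criterion of \cite{DSS}, which therefore does not imply well-posedness in $L^2$.
\end{example}

\subsection{The case of three halflines}

\begin{example}
Let $|\mE_-|=1$, $|\mE_+|=2$, $Y=\lin\{(1,1,1)\}$ and $U=(U_1,U_2)^\top$. This is the $\delta$-type coupling of \cite{MNS}, which is contractive when $|U_1|^2+|U_2|^2\le1$. Here $P_{-+}=\frac13(1,1)$, so the problem is well posed if and only if $U_1+U_2\ne-3$.
\end{example}

\begin{example}
Consider the equation $\partial_t+\partial_x^3=0$ for $u$ on $(-\infty,0)$ and for $v,w$ on $(0,\infty)$. At the vertex impose
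\[
u=a_2v=a_3w,\qquad u'=b_2v'+b_3w',\qquad u''=a_2^{-1}v''+a_3^{-1}w'',
\]
with real coefficients and $a_2a_3\ne0$. After reversing the edges, this is $A_{Y,U}$ with $Y=\lin\{(a_2^{-1},a_3^{-1},1)\}$ and $U=(b_2,b_3)$. By Corollary~\ref{cor:sep} it is well posed if and only if
\[
1+a_2^{-2}+a_3^{-2}+b_2/a_2+b_3/a_3\ne0 .
\]
This is the sufficient condition found in \cite{Cav} for the nonlinear equation.
\end{example}

\subsection{The case of an interval}

On a single bounded edge the critical case $s_*=0$ can be settled too. For regular $X$ the functions $S_{bb}^\pm$ are scalar, and we expand
\[
S_{bb}^\pm(re^{\pm i\pi/6})=a_0^\pm+a_1^\pm r^{-1}+O(r^{-2})\qquad(r\to+\infty).
\]

\begin{proposition}
On an interval $(0,\ell)$, the operator $A_X$ generates a $C_0$-semigroup if and only if $X$ is regular and, for each sign, either $|a_0^\pm|<1$, or $|a_0^\pm|=1$ and $\Re\bigl(a_1^\pm\overline{a_0^\pm}\bigr)\le0$.
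\end{proposition}

\begin{proof}
Regularity is necessary, so assume it, and consider the upper sign. The stated condition means that $|S_{bb}|\le1+O(r^{-2})$ on the ray $\arg k=\pi/6$.

Suppose it holds. The point $k$ is joined to the ray by a circular arc of length $O(\delta)$, and $\frac{d}{dk}S_{bb}=O(k^{-2})$. Hence
\[
|S_{bb}(k)|\le1+C(1+\delta)|k|^{-2}\le1+2C\omega^{-2/3}\delta,
\]
with $C$ independent of $\omega$. Also $|\Phi|\le e^{-\varepsilon\delta}$ for a fixed $\varepsilon>0$. For large $\omega$ we get $|S_{bb}\Phi|\le e^{-\varepsilon\delta/2}$, and so $|N|\lesssim1/\vartheta$.

Suppose the condition fails. Then $\log|S_{bb}(k)|\gtrsim1/|k|$ for large $k$ at bounded distance from the ray. By Rouch\'e's theorem, the function
\[
\ell\mu_2(k)+\log S_{bb}(k)=\ell\zeta^2k+\log a_0^++O(1/k)
\]
takes the value $-2\pi in$ at a point $k_n=2\pi n\ell^{-1}e^{i\pi/6}+O(1)$, for all large $n$. There $S_{bb}\Phi=1$ and $-\Re\mu_2\gtrsim1/n$. By \eqref{cubic}, $\Re k_n^3\gtrsim n$, so condition (c) of Theorem~\ref{thm:main} fails.
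\end{proof}

\subsection{The case of two loops}

Write $\langle t\rangle:=\dist(t,\mathbb Z)$. A number $\ell$ is \emph{badly approximable} if $\liminf_{n\to\infty}n\langle n\ell\rangle>0$. Such numbers form a dense set of measure zero.

\begin{theorem}\label{thm:loops}
Let $\mG$ consist of the edges $(0,1)$ and $(0,\ell)$, and let $\beta=0$. Impose periodic conditions on $u_2,u_2',u_2''$, and
\[
u_1(0)=u_1(1),\qquad u_1'(0)=u_1'(1),\qquad u_1''(0)=u_1''(1)+u_2'(0).
\]
Then $A_X$ generates a $C_0$-semigroup if and only if $\ell$ is badly approximable.
\end{theorem}

\begin{proof}
The principal part is $X^\circ=\{x_j^+=x_j^-,\ j=0,1,2\}$, which is complementary to $\cS$. Let $z^+_{\me,j}$ and $z^-_{\me,j}$ be the amplitudes at the left and the right end of $\me$. Since $\mu_j=\zeta^jk$, the conditions read
\[
z_{2,j}^+=z_{2,j}^-,\qquad z_{1,j}^+-z_{1,j}^-=\frac1{3\mu_j^2}\sum_{l=0}^2\mu_lz_{2,l}^+ .
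\]
With $\mu$ the slow root, this gives
\[
S_{bb}=\begin{pmatrix}1&(3\mu)^{-1}\\0&1\end{pmatrix},\qquad
N=\begin{pmatrix}\dfrac1{1-e^{\mu}}&\dfrac{e^{\mu\ell}}{3\mu(1-e^\mu)(1-e^{\mu\ell})}\\[3mm]0&\dfrac1{1-e^{\mu\ell}}\end{pmatrix}.
\]
The diagonal entries are $O(1/\vartheta)$, and $N$ is bounded for $\delta\ge1$.

For $\delta\le1$ write $\mu=-s+2\pi i\xi$, so that $s\asymp\delta$ and $|\xi|\asymp|k|$. Then $|1-e^\mu|\asymp s+\langle\xi\rangle$ and $|1-e^{\mu\ell}|\asymp s+\langle\ell\xi\rangle$. By Theorem~\ref{thm:main}, generation is equivalent to
\begin{equation}\label{dioph}
|\xi|\,\bigl(s+\langle\xi\rangle\bigr)\bigl(s+\langle\ell\xi\rangle\bigr)\gtrsim s\qquad(\Re\lambda\ge\omega,\ \delta\le1).
\end{equation}

If $n$ is an integer nearest to $\xi$, then $\langle n\ell\rangle\le\langle\ell\xi\rangle+\ell\langle\xi\rangle$. So for badly approximable $\ell$ we have $\langle\xi\rangle+\langle\ell\xi\rangle\gtrsim1/|\xi|$, and \eqref{dioph} follows.

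Conversely, assume \eqref{dioph} and take $\xi=-n$ and $s=\omega/n^2$. This choice is admissible for large $n$ by \eqref{cubic}. We obtain $\omega/n+n\langle n\ell\rangle\gtrsim1$, so $\ell$ is badly approximable.
\end{proof}

\subsection{The case of infinitely many halflines}

We finally show that Theorem~\ref{thm:main} fails for infinite graphs, and that Theorem~\ref{thm:countable} fails without the normal form. The construction embeds into the Airy operator a bounded operator of the kind studied in \cite{EZ}. We include a simple one for completeness.

\begin{lemma}\label{lem:K}
There are bounded operators $K$ on $\ell^2(\mathbb N)$, of arbitrarily small norm, such that $\|(\lambda-K)^{-1}\|\le4/\Re\lambda$ for $\Re\lambda>0$ and $\sup_{t\ge0}\|e^{tK}\|=\infty$.
\end{lemma}

\begin{proof}
Both properties are preserved when $K$ is multiplied by a positive number. Let $We_n:=(1+1/n)^{3/8}e_{n+1}$ and $K:=W-I$. The spectral radius of $W$ is $1$. For $c=\Re\lambda>0$ the matrix of $(\lambda-K)^{-1}$ is lower triangular, with entries of modulus at most
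\[
(n/m)^{3/8}(1+c)^{-(n-m)-1}\qquad(n\ge m\ge1).
\]
The part with $n\le2m$ has norm at most $2/c$, by Young's inequality. The part with $n>2m$ has squared Hilbert--Schmidt norm at most $4\sum_nn(1+c)^{-n-2}\le4/c^2$. This proves the resolvent bound.

Next, $\|e^{tK}e_1\|^2=\sum_{j\ge0}(j+1)^{3/4}(e^{-t}t^j/j!)^2$. The Poisson distribution gives mass at least $\frac34$ to $|j-t|\le2\sqrt t$. By the Cauchy--Schwarz inequality, $\|e^{tK}e_1\|^2\gtrsim t^{1/4}$ for large $t$.
\end{proof}

\begin{theorem}\label{thm:counter}
On the star with countably many edges $(0,\infty)$ and $\beta=0$, there is a closed subspace $X\subseteq\ell^2(\mE)^3$ such that $\|R(\lambda)\|\lesssim1/\Re\lambda$ for all $\Re\lambda>0$, but $A_X$ does not generate a $C_0$-semigroup.
\end{theorem}

\begin{proof}
Let $b:=e^{5\pi i/6}$ and $Z:=b(I-iK)^{1/3}$, with $K$ from Lemma~\ref{lem:K} so small that $\|Z-b\|\le\frac1{10}$. Then $Z^3=i+K$. For $n\ge1$ let $H_n$ be the third derivative on $L^2(0,\infty;\ell^2)$ with the conditions
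\[
u'(0)=nZu(0),\qquad u''(0)=n^2Z^2u(0).
\]
The operator $\bigoplus_nH_n$ is of the form $A_X$ with $X$ closed.

We first estimate the resolvent of $H_1$. Let $\Re\lambda>0$, and put $a:=(3k^2)^{-1}\int_0^\infty e^{-ky}f(y)\,dy$. The function $R_0(\lambda)f+\sum_{j=1,2}e^{\zeta^jkx}b_j$ satisfies the boundary conditions exactly when
\[
(\zeta^jk-Z)b_j=\zeta^j(k-Z)a,\qquad j=1,2 .
\]
The commuting operators $\zeta^jk-Z$, $j=0,1,2$, are invertible because their product is $\lambda-i-K$. Put $M_j:=(\zeta^jk-Z)^{-1}(k-Z)$. The $j$-th term contributes to the norm of the resolvent at most a constant times
\begin{equation}\label{contribution}
\|M_j\|\,|k|^{-2}\bigl(|k|\,|\Re\zeta^jk|\bigr)^{-1/2}.
\end{equation}
If $|\zeta^jk-b|\ge\frac15$, which always holds for $j=2$, then $M_j$ is uniformly bounded. Since $|k|\ge\delta$ and $|\Re\zeta^jk|\ge\delta/3$, the quantity \eqref{contribution} is then $O(1/\Re\lambda)$. If $|\zeta k-b|<\frac15$, then $|k|\asymp|\Re\zeta k|\asymp1$, and
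\[
M_1=(k-Z)^2(\zeta^2k-Z)(\lambda-i-K)^{-1}=O(1/\Re\lambda).
\]
Thus $\|(\lambda-H_1)^{-1}\|\lesssim1/\Re\lambda$. By dilation, $H_n$ is unitarily equivalent to $n^3H_1$. So the same bound holds for all $H_n$, with the same constant, and hence for $A_X$.

On the other hand, for $v\in\ell^2$ the function $u(t,x)=e^{nZx}e^{n^3tZ^3}v$ is a classical solution of $\dot u=H_nu$. Since $\|e^{Zx}\|\le e^{-x/2}$ and $\|e^{-Zx}\|\le e^{2x}$ for $x\ge0$, we have
\[
\|u(t,\cdot)\|\asymp n^{-1/2}\|e^{n^3tK}v\|,
\]
uniformly in $n$, $t$ and $v$. A $C_0$-semigroup generated by $A_X$ would be bounded for $0\le t\le1$. Then $e^{tK}$ would be bounded for $t\ge0$, contrary to Lemma~\ref{lem:K}.
\end{proof}

\end{document}
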